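# Existence and classification of $\mathcal N=(2,2)$ $AdS_5$ black strings in 5D half-maximal gauged supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study magnetic black strings with an $SU(2)_R$ twist in five-dimensional $\mathcal N=4$ gauged supergravity. The number of vector multiplets is arbitrary, and the gauging is any one that admits an $\mathcal N=4$ $AdS_5$ vacuum. We classify the $AdS_3\times\Sigma_2$ horizons of this twist, which preserve eight supercharges. They are all hyperbolic, and are labelled by a homomorphism $\rho$ from $su(2)$ to a compact flavor algebra together with a point in a hyperbolic moduli space. The $AdS_5$ vacua are labelled by homomorphisms $\sigma$ of the same kind. We prove that a black string joins the vacuum $\sigma$ to the horizon $\rho$ if and only if, after conjugation, $\rho_3-\sigma_3$ commutes with $\sigma$. The proof includes the full backreaction and requires no small coupling. It establishes flows previously seen only numerically for $U(1)\times SU(2)\times SU(2)$ and gives new ones for larger gauge groups. The criterion is strictly stronger than the closure ordering of nilpotent orbits.

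## 1. Introduction

Black strings interpolating between $AdS_5$ and $AdS_3\times\Sigma_2$ describe twisted compactifications of four-dimensional SCFTs [1, 2, 3]. For $\mathcal N=2$ SCFTs with flavor symmetry, the natural setting is half-maximal gauged supergravity coupled to vector multiplets. Dao and Karndumri [4] studied the gauge groups $U(1)\times SU(2)\times SU(2)$ and $U(1)\times SO(3,1)$ with five vector multiplets. They found $AdS_3\times H^2$ solutions with eight supercharges in truncated scalar sectors, and joined them numerically to $AdS_5$.

Further gaugings and less supersymmetric twists were treated one at a time in [5, 6, 7]. In [4, 5, 6] the strings with running charged scalars come from numerical integration. Exact results are available for neutral scalars. In particular, Azzola, Klemm and Rabbiosi [8] solved the $(2,2)$ twist of the $stu$ model, building on [1, 9].

More is known without flux. Gaugings with $\mathcal N=4$ $AdS_5$ vacua were characterized in [10]. Bobev, Cassani and Triendl [11] obtained a second vacuum and a domain wall from each suitable $SO(3)$ flavor subgroup. In seven dimensions, De Luca, Gnecchi, Lo Monaco and Tomasiello [12] reduced domain walls to Nahm's equations and applied Kronheimer's theorem [13]. We borrow that idea. With magnetic flux, however, the scalar equations no longer decouple from the metric, and a further argument is needed.

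In this paper we settle the existence problem for the $SU(2)_R$ twist of [4] in every gauging with an $\mathcal N=4$ $AdS_5$ vacuum. Theorem 1 lists all horizons. Theorem 2, the main result, determines which vacua flow to which horizons. To our knowledge, neither statement has appeared before.

Section 2 derives the BPS equations for a general gauging, and section 3 classifies their fixed points. Section 4 proves the existence theorem. Examples are given in section 5 and conclusions in section 6.

## 2. $\mathcal N=4$ gauged supergravity and BPS equations

We use the theory of [14] with $n$ vector multiplets and embedding tensor $f_{MNP}$, $\xi_{MN}$. We set $\xi_M=0$, as $\mathcal N=4$ $AdS_5$ vacua require [10]. On $\mathbb R^{5,n}$ define
$$\langle x,y\rangle=-\eta_{MN}x^My^N,\qquad \langle[x,y],z\rangle=f_{MNP}x^My^Nz^P .$$
The quadratic constraints say that this is a Lie bracket and that the image of $\xi$ is central.

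The scalars are the dilaton $\Sigma>0$ and a positive five-plane with orthonormal frame $e_m$. We complete the frame by vectors $e_a$ with $\langle e_a,e_b\rangle=-\delta_{ab}$. Indices $m,a$ on a tensor denote contraction with this frame. The part of $x$ orthogonal to all $e_m$ is $x^\perp$, and $|x^\perp|^2=-\langle x^\perp,x^\perp\rangle$.

### 2.1 Ansatz and supersymmetry conditions

Let $\Sigma_2$ have curvature $\kappa=0,\pm1$, and take
$$ds^2=e^{2f(r)}dx_{1,1}^2+dr^2+e^{2g(r)}ds^2(\Sigma_2),\qquad A^M=p^M\mathcal A,\qquad d\mathcal A=\mathrm{vol}(\Sigma_2).$$
Here $p\in\ker\xi$ is constant, and $A^0$ and the two-forms vanish. The scalars depend only on $r$ and are invariant under $p$, with no further truncation.

We require the four supercharges selected by
$$\gamma_r\epsilon=i\Gamma_{45}\epsilon,\qquad \gamma_{\theta\phi}\epsilon=-\Gamma_{12}\epsilon ,\tag{1}$$
where $\Gamma_m$ are $SO(5)$ gamma matrices with $\Gamma_{12345}=1$. Up to relabelling, these are the projectors of [4].

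A *horizon* is a solution with constant scalars, constant $g$ and $f'>0$. There the first projector is not needed, and eight supercharges survive. A *black string* is a solution on $r\in\mathbb R$ that tends to a horizon as $r\to-\infty$ and is asymptotic to an $\mathcal N=4$ $AdS_5$ vacuum as $r\to+\infty$.

With $v^{am}=\langle e_m',e_a\rangle$, the fermion variations of [14] give the following conditions (the flux-free terms are written as in [11]):
$$\begin{aligned}
3f'\gamma_r\epsilon&=i(P_f+P_\xi+P_H)\epsilon,\\
3g'\gamma_r\epsilon&=i(P_f+P_\xi-2P_H)\epsilon,\\
3(\ln\Sigma)'\gamma_r\epsilon&=i(P_f-2P_\xi+P_H)\epsilon,\\
iv^{am}\Gamma_m\gamma_r\epsilon&=\Big(\tfrac1{\sqrt2}\Sigma^2\xi^{am}\Gamma_m+\tfrac12\Sigma^{-1}f^{amn}\Gamma_{mn}+\Sigma e^{-2g}p^a\gamma_{\theta\phi}\Big)\epsilon ,
\end{aligned}\tag{2}$$
where
$$P_f=\tfrac1{12}\Sigma^{-1}\varepsilon^{mnpqr}f_{pqr}\Gamma_{mn},\quad P_\xi=-\tfrac{1}{2\sqrt2}\Sigma^2\xi^{mn}\Gamma_{mn},\quad P_H=\Sigma e^{-2g}p^m\Gamma_m\gamma_{\theta\phi}.$$
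Cancelling the spin connection of $\Sigma_2$ gives the twist condition
$$[p,e_1]=-\kappa e_2,\qquad [p,e_2]=\kappa e_1,\qquad [p,e_3]=0. \tag{3}$$
The signs involve orientation conventions, and are checked against the field equations in section 2.2. The radial gravitino equation gives $\epsilon\propto e^{f/2}$, after an $SO(2)\times SO(2)$ rotation that makes $e_m'=e_m'^{\perp}$.

The spinors (1) contain each weight of the $\mathbf 4$ of $USp(4)$ exactly once. After using (1), the conditions (2) are therefore identities between $USp(4)$ matrices.

The first three conditions are linearly independent in $P_f,P_\xi,P_H$, so each of these is proportional to $\Gamma_{45}$. Thus the only nonzero components among $f_{mnp}$, $\xi^{mn}$ and $p^m$ are $f_{123}$, $\xi^{45}$ and $p^3$. We write
$$w=\langle[e_1,e_2],e_3\rangle,\qquad k=-\xi^{45}/\sqrt2,\qquad z=\Sigma e^{-2g}\langle p,e_3\rangle .$$

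The terms with a single $\Gamma_m$ in the last condition give $\xi^{ai}=0$ for $i=1,2,3$, together with $v^{a4}=-\Sigma^2\xi^{a5}/\sqrt2$ and $v^{a5}=\Sigma^2\xi^{a4}/\sqrt2$. Hence $e_i\in\ker\xi$ and
$$k'=-\tfrac12\Sigma^2\sum_a\big[(\xi^{a4})^2+(\xi^{a5})^2\big].$$

At either end of a black string $\xi^{am}=0$ and $f'=k\Sigma^2>0$. There $2k^2$ is the only nonzero eigenvalue of $-\xi^2$ with a positive eigenvector, so $k$ has the same value at both ends. Since $k$ is monotonic, it is constant, and so are $e_4$ and $e_5$. They lie in the central subspace $\mathrm{im}\,\xi$ and play no further role.

What remains is a Lie algebra $\mathfrak g=\ker\xi$ with an invariant metric having exactly three positive directions, a constant $k>0$, and the BPS equations
$$\begin{aligned}
&e_1'=\Sigma^{-1}[e_2,e_3]^\perp,\qquad e_2'=\Sigma^{-1}[e_3,e_1]^\perp,\qquad e_3'=\Sigma^{-1}[e_1,e_2]^\perp-\Sigma e^{-2g}p^\perp,\\
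&3f'=\frac w\Sigma+k\Sigma^2+z,\qquad 3g'=\frac w\Sigma+k\Sigma^2-2z,\qquad 3\frac{\Sigma'}{\Sigma}=\frac w\Sigma-2k\Sigma^2+z .
\end{aligned}\tag{4}$$

### 2.2 Field equations

Our ansatz consists of configurations invariant under the compact symmetries generated by $\xi$ and $p$. The metric and scalar equations therefore follow from the reduced Lagrangian
$$e^{2f+2g}\Big[f'^2+4f'g'+g'^2-\tfrac32\frac{\Sigma'^2}{\Sigma^2}-\tfrac12\sum_i|e_i'|^2-V_{\rm eff}\Big]$$
and its Hamiltonian constraint, where
$$V_{\rm eff}=\frac{1}{2\Sigma^2}\Big(\sum_{i<j}\big|[e_i,e_j]^\perp\big|^2-w^2\Big)-2kw\Sigma+\tfrac12z^2+\tfrac12\Sigma^2e^{-4g}|p^\perp|^2-\kappa e^{-2g}.$$

Equations (4) state that the canonical momenta are the derivatives of $e^{2f+2g}(w/\Sigma+k\Sigma^2-z)$. Substituting them into the Hamiltonian gives $-e^{2f}\big(\langle p,[e_1,e_2]\rangle+\kappa\big)$, which vanishes by (3). So this function solves the Hamilton–Jacobi equation, and (4) implies the second-order equations.

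The radial Yang–Mills equation is $\sum_i[e_i,e_i']=0$. It follows from (4), the Jacobi identity and $[p,e_3]=0$. The other vector and two-form equations hold because the scalars are invariant under $p$ and $\xi$, the flux lies in $\ker\xi$, and $\mathcal H^M\wedge\mathcal H^N=0$.

## 3. Supersymmetric $AdS_5$ and $AdS_3\times\Sigma_2$ vacua

### 3.1 $AdS_5$ vacua

Call $T_i\in\mathfrak g$ a *positive triple* if $[T_i,T_j]=\epsilon_{ijk}T_k$ and $\langle T_i,T_j\rangle=\ell^2\delta_{ij}$ with $\ell>0$. The $\mathcal N=4$ vacua correspond to positive triples [10, 11], through
$$e_i=T_i/\ell,\qquad \Sigma^3=\frac1{2k\ell},\qquad L_{AdS_5}^3=\frac{4\ell^2}{k}.\tag{5}$$
From now on we assume that such a vacuum exists.

Let $G$ be the identity component of the group of isometric automorphisms of $\mathfrak g$. It is a symmetry of the theory, and we identify vacua and horizons related by it.

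We use the Cartan–Malcev–Iwasawa theorem in the form of [15, Theorem XV.3.1]. There are a compact subgroup $K\subset G$ and a subset $\mathcal E\subset G$, stable under conjugation by $K$, such that multiplication $K\times\mathcal E\to G$ is bijective. Every compact subgroup of $G$ is conjugate into $K$. Put $\mathfrak k=\{x\in\mathfrak g:\mathrm{ad}\,x\in\mathrm{Lie}\,K\}$, which is a compact Lie algebra.

**Lemma 1.**

(a) For any positive three-plane $\Pi\subset\mathfrak g$, some element of $G$ maps $\{x:[x,\Pi]\subset\Pi\}$ into $\mathfrak k$.

(b) There is an orthogonal sum of ideals $\mathfrak k=\mathfrak s\oplus\mathfrak h$, where $\mathfrak s$ is spanned by a positive triple $t_i$ and $\mathfrak h$ is negative definite.

(c) A nonzero $x$ that commutes with a positive three-plane has $\langle x,x\rangle<0$.

(d) If an element of $G$ maps some elements of $\mathfrak k\cap[\mathfrak g,\mathfrak g]$ into $\mathfrak k$, then an element of $K$ has the same effect on them.

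*Proof.* (a) The stabilizer of $\Pi$ in $G$ is compact.

(b) The group $K$ preserves a positive three-plane $P$, and by (a) $\mathfrak k$ contains a positive triple. If this triple acted trivially on $P$, it would be orthogonal to $P$ and hence negative. So $\mathfrak k\to so(P)$ is onto.

Let $\mathfrak h$ be the kernel and $\mathfrak s$ the complementary ideal. Since $\mathfrak h$ commutes with $\mathfrak s$, it is orthogonal to $P=[\mathfrak s,P]$ and to $\mathfrak s=[\mathfrak s,\mathfrak s]$. Thus $\mathfrak h$ is negative definite. Then $\mathfrak s$ must be positive, because $\mathfrak k$ contains a positive triple.

(c) By (a) we may take $x\in\mathfrak k$. If $x\notin\mathfrak h$, then $[x,\mathfrak s]$ contains a positive vector. This vector is orthogonal to the positive three-plane annihilated by $x$, which is impossible.

(d) Write the element as $\mathsf k\mathsf e$ with $\mathsf k\in K$ and $\mathsf e\in\mathcal E$. Let $x$ be one of the given elements and $\mathsf a=\exp(\tau\,\mathrm{ad}\,x)$. Then $\mathsf a'=\mathsf e\mathsf a\mathsf e^{-1}$ lies in $K$, and $\mathsf a'\mathsf e=\mathsf a(\mathsf a^{-1}\mathsf e\mathsf a)$. Uniqueness of the decomposition gives $\mathsf a'=\mathsf a$.

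So $\mathsf ex-x$ is central and lies in $\mathfrak h$. It also lies in $[\mathfrak g,\mathfrak g]$, which is orthogonal to the center. It is therefore null, hence zero. ∎

We use the $SO(1,1)$ rescaling to set $\langle t_i,t_j\rangle=\delta_{ij}$, and write $x\cdot y=-\langle x,y\rangle$ on $\mathfrak h$. By Lemma 1, the $\mathcal N=4$ vacua are the triples
$$T_i=t_i+\rho_i,\qquad \ell_\rho^2=1-|\rho_3|^2>0,$$
where $\rho:su(2)\to\mathfrak h$ is a homomorphism taken up to conjugation by $K$. The centralizer of $\rho$ in $\mathfrak h$ is denoted $\mathfrak h^\rho$.

### 3.2 $AdS_3\times\Sigma_2$ vacua

**Theorem 1.** *In any gauging with an $\mathcal N=4$ $AdS_5$ vacuum, every horizon has $\kappa=-1$. Up to $G$, the horizons are exactly*
$$\begin{gathered}
p=t_3+\rho_3,\qquad e_{1,2}=\frac{t_{1,2}+\rho_{1,2}}{\ell_\rho},\qquad e_3=\frac{p+y_0}{\sqrt{\ell_\rho^2-|y_0|^2}},\\
\Sigma^3=\frac{1}{k\sqrt{\ell_\rho^2-|y_0|^2}},\qquad e^{2g}=\ell_\rho^2\Sigma^2,\qquad L_{AdS_3}=\frac1{k\Sigma^2},
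\end{gathered}\tag{6}$$
*where $|\rho_3|<1$, $y_0\in\mathfrak h^\rho$ and $|y_0|<\ell_\rho$.*

*Proof.* The conditions $g'=\Sigma'=0$ give $w/\Sigma=k\Sigma^2=z=f'$. With $\beta=\Sigma^2e^{-2g}$, the fixed point conditions become
$$[e_1,e_2]=\beta p,\qquad [e_3,e_1]=we_2,\qquad [e_2,e_3]=we_1,\qquad w=k\Sigma^3>0. \tag{7}$$
Together with (3), they give $\langle p,p\rangle=-\kappa/\beta$ and $\langle p,e_3\rangle=w/\beta$.

The element $x=wp+\kappa e_3$ commutes with $e_1,e_2,e_3$, and $\langle x,x\rangle=\kappa^2+\kappa w^2/\beta$. For $\kappa=0$ or $1$ it is nonzero and not negative, which contradicts Lemma 1(c).

For $\kappa=-1$, the vectors $(e_1/\sqrt\beta,\,e_2/\sqrt\beta,\,p)$ form a positive triple with $\ell^2=1/\beta$, and $x$ commutes with it. By Lemma 1(a) we can move the triple and $x$ into $\mathfrak k$. The triple then becomes $t_i+\rho_i$, and $x\in\mathfrak h^\rho$. Setting $y_0=-x/w$ and imposing $\langle e_3,e_3\rangle=1$ gives (6). Conversely, (6) satisfies (3) and (7). ∎

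The modulus $y_0$ ranges over a hyperbolic space of dimension $\dim\mathfrak h^\rho$, before dividing by residual symmetries. On a compact quotient of genus $g_\Sigma$, the flux is automatically quantized because $p$ belongs to an $su(2)$ triple. The central charge is
$$c=\frac{3L_{AdS_3}e^{2g}\,4\pi(g_\Sigma-1)}{2G_5}=12(g_\Sigma-1)\,a_0\,(1-|\rho_3|^2),\tag{8}$$
where $a_0=\pi L_{AdS_5}^3/8G_5$ is evaluated in the vacuum $\rho=0$. This is the universal relation of [3] applied to the vacuum $\rho$.

The hypothesis of Theorem 1 is needed. For $\kappa=0,1$, relations (3) and (7) define a Lie algebra spanned by $e_1,e_2,e_3,p$, with an invariant metric of signature $(3,1)$. Gauging it gives half-supersymmetric $AdS_3\times T^2$ and $AdS_3\times S^2$ solutions in theories with no $\mathcal N=4$ $AdS_5$ vacuum. For $\kappa=1$ the algebra is $so(2,1)\oplus\mathbb R$.

## 4. Supersymmetric RG flows from $AdS_5$ to $AdS_3\times H^2$

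**Theorem 2.** *Consider any gauging with an $\mathcal N=4$ $AdS_5$ vacuum. Let $\sigma$ label a vacuum and $(\rho,y_0)$ a horizon. A black string joining them exists if and only if $\sigma$ can be conjugated by $K$ so that*
$$[\rho_3-\sigma_3,\sigma_i]=0,\qquad i=1,2,3. \tag{9}$$

The element $\rho_3-\sigma_3$ is the flavor flux of the UV theory. So each vacuum admits only finitely many flavor fluxes, up to conjugation, that lead to a horizon. Every such flux is realized by a black string, for every value of $y_0$.

*Necessity.* Condition (3) holds at the UV end, so $p-T_3$ commutes with the UV triple $T_i$. By Lemma 1(a),(d) we can arrange $T_i=t_i+\sigma_i$ and $p=t_3+b$, where $b\in\mathfrak h$ and $b-\sigma_3$ commutes with $\sigma$. By Theorem 1, $p$ is $G$-conjugate to $t_3+\rho_3$. By Lemma 1(d) it is then $K$-conjugate to it, which gives (9).

The rest of this section proves sufficiency. We construct a string from the horizon to the vacuum $\rho$, and a domain wall from $\rho$ to $\sigma$. We then prove two transversality statements and glue the two solutions into a single one.

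### 4.1 An autonomous system

Let $\mathfrak h_0\subset\mathfrak h$ be the centralizer of $\rho_3$, and $H_0$ the group of inner automorphisms of $\mathfrak h$ fixing $\rho_3$. Put
$$\mathfrak h_1=\{x\in\mathfrak h^{\mathbb C}:i[\rho_3,x]=x\},\qquad d=\dim_{\mathbb C}\mathfrak h_1 .$$
We write $\rho_\pm=\rho_1\pm i\rho_2$, and similarly for other triples. Condition (9) says that $\sigma_+\in\mathfrak h_1$ and $\sigma_3\in\mathfrak h_0$.

For $N=N_1+iN_2\in\mathfrak h_1$ we have $N_1\cdot N_2=0$ and $|N_1|=|N_2|$, and we call this common norm $|N|$. With $Y\in\mathfrak h_0$, the ansatz
$$p=t_3+\rho_3,\qquad e_1+ie_2=\frac{t_++N}{\sqrt D},\qquad e_3=\frac{t_3+Y}{\sqrt E},\qquad D=1-|N|^2,\quad E=1-|Y|^2$$
is orthonormal and solves (3). Define
$$ds=\frac{dr}{\Sigma\sqrt E},\qquad \alpha=\frac ED,\qquad u=\frac{k\Sigma^3\sqrt E}{D},\qquad q=\alpha\Sigma^2e^{-2g}.\tag{10}$$
With a dot for $d/ds$, equations (4) become
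$$\begin{aligned}
\dot N&=i[Y,N]-N,\\
\dot Y&=\alpha\big([N_1,N_2]-Y\big)-qD(\rho_3-Y),\\
\dot\alpha&=2\alpha(1-\alpha)+2q\,Y\cdot(\rho_3-Y),\\
\dot u&=u(2-\alpha+qD-2uD),\\
\dot q&=2q(1-\alpha+qD-uD),
\end{aligned}\tag{11}$$
together with a quadrature for $f$.

The first two equations follow from those for $e_i'$ by eliminating the $\mathfrak s$-components. To check the others, put $\hat w=(1-Y\cdot[N_1,N_2])/D$ and $\hat z=q(1-\rho_3\cdot Y)/\alpha$. Then
$$\frac{\dot D}{D}=2\hat w-2,\qquad \frac{\dot E}{E}=2(\hat w-\hat z-\alpha+qD),\qquad 3\frac{\dot\Sigma}{\Sigma}=\hat w-2uD+\hat z,\qquad 3\dot g=\hat w+uD-2\hat z,$$
and differentiating (10) gives the result.

We now treat $\alpha$ as an independent variable. Then (11) is an $H_0$-invariant vector field on the open set $\{D>0,\ \alpha>0,\ u>0\}$. It implies
$$\frac{d}{ds}(\alpha D-E)=-2\alpha(\alpha D-E),$$
so the constraint $\alpha D=E$ holds on every orbit that starts from a horizon. Any such orbit with $q>0$ gives a solution of (4) through (10).

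The relevant equilibria are
$$\begin{aligned}
x_h:&\quad N=\rho_+,\quad Y=\rho_3+y_0,\quad \alpha=qD=E/D,\quad uD=1,\\
x_\sigma:&\quad N=\sigma_+,\quad Y=\sigma_3,\quad \alpha=1,\quad q=0,\quad uD=\tfrac12,
\end{aligned}$$
and $x_\rho$, defined like $x_\sigma$. They represent the horizon and the two vacua. Let $M_\sigma=H_0x_\sigma$ and $M_\rho=H_0x_\rho$.

On $\{q=0,\alpha=1\}$, the triple $Z=(N_1,N_2,Y)$ obeys Nahm's equations in the form
$$\dot Z_i=\tfrac12\epsilon_{ijk}[Z_j,Z_k]-Z_i. \tag{12}$$
Along an orbit in this set, the linearization of (11) is triangular in the order $(\delta q,\delta\alpha,\delta Z,\delta u)$. Its diagonal blocks are
$$-2uD,\qquad -2,\qquad \mathcal L,\qquad 1-4uD, \tag{13}$$
where $(\mathcal L\psi)_i=\epsilon_{ijk}[Z_j,\psi_k]-\psi_i$ is a symmetric operator.

At $x_\sigma$ the three scalar blocks equal $-1,-2,-1$. On a summand of $\mathfrak h$ with spin $j$ under $\sigma$, the operator $\mathcal L+1$ is minus the spin-orbit coupling of spins $j$ and $1$. So $\mathcal L$ has eigenvalues $-(j+1)$, $0$ and $j$ on total spin $j+1$, $j$ and $j-1$. The zero modes are the gauge directions.

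Thus $M_\sigma$ and $M_\rho$ are normally hyperbolic, and all their negative eigenvalues are at most $-1$. We use the standard stable manifold theory for such sets [16]. Orbits in $W^s$ or $W^u$ converge exponentially. The tangent spaces of $W^s(M)$ and $W^u(M)$ consist of the linearized solutions bounded at $+\infty$ and $-\infty$, respectively.

### 4.2 A string from $x_h$ to $x_\rho$

This step embeds the $stu$ solution of [8], and we rederive it for completeness. Write $\ell=\ell_\rho$ and keep $e_1,e_2$ at their values in (6). Set
$$e_3=\frac{vp+v_0y_0}{b},\qquad b=\sqrt{\ell^2v^2-v_0^2|y_0|^2}=\Sigma e^{2g},\qquad v_0=\frac{\ell^2}{k(\ell^2-|y_0|^2)} .$$
Equations (4) give $(be_3)'=b\Sigma^{-1}[e_1,e_2]-\Sigma^2p$. With $Q=e^{2g}/(\ell^2\Sigma^2)$ and $d\tau=\Sigma^2dr$, they reduce to
$$\frac{dv}{d\tau}=Q-1,\qquad \frac{d\ln Q}{d\tau}=2k-2\frac{d\ln b}{dv}.$$
The horizon is the point $(v,Q)=(v_0,1)$. The level set of the first integral through it is
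$$Q-1-\ln Q=2k(v-v_0)-2\ln\frac{b(v)}{b(v_0)}. \tag{14}$$

Both sides of (14) are strictly convex, with nondegenerate zero minima at $Q=1$ and $v=v_0$. The branch $Q>1$, $v>v_0$ therefore leaves the horizon exponentially and extends to $v=\infty$. There $Q\sim2kv$, so $\Sigma^3=b/(\ell^2Q)\to1/(2k\ell)$ and $e_3\to p/\ell$.

This is an orbit $c_1$ from $x_h$ to $x_\rho$. Along it $q>0$, $N=\rho_+$ and $Y=\rho_3+y(s)$, with
$$y\in\mathfrak h^\rho,\qquad \dot y=-(\alpha-qD)y .$$

### 4.3 A domain wall from $M_\rho$ to $x_\sigma$

We apply Kronheimer's theorem [13, Theorem 1] to the semisimple part of $\mathfrak h$. It concerns solutions of (12), with unrestricted $Z_i$, that tend to $\sigma$ as $s\to+\infty$ and to a conjugate of $\rho$ as $s\to-\infty$. These solutions are in bijection with $\mathcal O_\rho\cap S_\sigma$. Here $\mathcal O_\rho$ is the complex adjoint orbit of $\rho_+$, and $S_\sigma=\sigma_++\ker\mathrm{ad}\,\sigma_-$ is the Slodowy slice.

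A solution corresponds to the unique $x\in S_\sigma$ such that a complex gauge transformation tending to $1$ brings it, for large $s$, to the form
$$Y=\sigma_3,\qquad N=e^{-s}\exp(is\,\mathrm{ad}\,\sigma_3)\,x .$$

We need a solution with $N\in\mathfrak h_1$ and $Y\in\mathfrak h_0$. We find it among the fixed points of a symmetry, as Vergne did for real orbits [17]. The circle action
$$(N,Y)\mapsto\big(e^{i\theta}e^{\theta\,\mathrm{ad}\rho_3}N,\ e^{\theta\,\mathrm{ad}\rho_3}Y\big)$$
preserves (12) and the conjugacy class of $\rho$, and it fixes $\sigma$ by (9). By uniqueness, it acts on $x$ as it does on $N$. So it suffices to find a point of $\mathcal O_\rho\cap S_\sigma\cap\mathfrak h_1$.

The representation theory of $sl(2)$ gives
$$[\mathfrak h_0^{\mathbb C},\rho_+]=\mathfrak h_1,\qquad \mathfrak h_1=[\mathfrak h_0^{\mathbb C},\sigma_+]\oplus(\mathfrak h_1\cap\ker\mathrm{ad}\,\sigma_-).$$
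By the first identity, $H_0^{\mathbb C}\rho_+$ is Zariski open and dense in $\mathfrak h_1$. By the second, $H_0^{\mathbb C}(S_\sigma\cap\mathfrak h_1)$ contains an open set. The two sets meet, so the required point exists.

The resulting solution starts from a conjugate $\tilde\rho$ of $\rho$, and $\rho_3-\tilde\rho_3$ commutes with $\tilde\rho$. Hence $|\rho_3|^2=|\tilde\rho_3|^2+|\rho_3-\tilde\rho_3|^2$. Since $|\tilde\rho_3|=|\rho_3|$, we get $\tilde\rho_3=\rho_3$, so $\tilde\rho$ is $H_0$-conjugate to $\rho$.

It remains to check that $D>0$. The quantity $|Y|^2-|N|^2$ is bounded and proportional to $e^{-2s}$, so it vanishes. Equation (12) is the gradient flow of $\Phi=Y\cdot[N_1,N_2]-\frac12\sum_i|Z_i|^2$, so $\Phi\ge\Phi(-\infty)=-\frac12|\rho_3|^2$. It follows that
$$\frac{d}{ds}|N|^2=2\Phi+|N|^2\ge|N|^2-|\rho_3|^2 .$$
Boundedness now forces $|N|\le|\rho_3|<1$.

Finally, $u^{-1}=2\int_{-\infty}^se^{s'-s}D(s')\,ds'$ solves the equation for $u$ with the correct limits. We have obtained an orbit $c_2$ from $M_\rho$ to $x_\sigma$. If $c_2$ is constant, then $M_\sigma=M_\rho$ and $c_1$ is already the desired string. We assume from now on that it is not constant.

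### 4.4 Transversality

Let $W^u(x_h)$ be the strong unstable manifold of the horizon.

**Lemma 2.** *$W^s(M_\rho)$ has codimension $d$. Through each point of $c_1$ there is a $d$-dimensional disc in $W^u(x_h)$ transverse to $W^s(M_\rho)$.*

*Proof.* Decompose $\mathfrak h_0=\mathfrak h^\rho\oplus\mathfrak p$ orthogonally. The space $\mathfrak p$ consists of the weight-zero vectors of spin $j\geq1$, and $\mathrm{ad}\,\rho_+$ maps $\mathfrak p^{\mathbb C}$ isomorphically onto $\mathfrak h_1$. In particular $\dim\mathfrak p=d$.

Write $\delta N=[\omega+i\zeta,\rho_+]$ with $\omega,\zeta\in\mathfrak p$, and let $\eta$ be the $\mathfrak p$-component of $\delta Y$. Then $\delta[N_1,N_2]=\mathcal C\zeta$, where $\mathcal C=j(j+1)$ is the Casimir operator.

Along $c_1$, the variations of $\alpha$ and $qD$ enter $\delta\dot Y$ multiplied by $y\in\mathfrak h^\rho$. The linearized equations for $(\omega,\zeta,\eta)$ therefore close:
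$$\dot\omega=-[y,\zeta],\qquad \dot\zeta=\eta+[y,\omega],\qquad \dot\eta=\alpha\,\mathcal C\zeta-(\alpha-qD)\eta .$$
Using the equation for $\dot y$, we obtain
$$\ddot\zeta+(\alpha-qD)\dot\zeta=\big(\alpha\,\mathcal C-(\mathrm{ad}\,y)^2\big)\zeta. \tag{15}$$
The operator on the right is positive definite.

At $x_\rho$, the exponents of (15) are $j$ and $-(j+1)$. The remaining variables $y,\alpha,u,q$ are stable there, so $W^s(M_\rho)$ has codimension $d$.

At $x_h$ we have $\alpha=qD$, so (15) has a $d$-dimensional space of solutions decaying exponentially as $s\to-\infty$. The full linearization is block triangular. These solutions therefore lift to a $d$-dimensional space of vectors tangent to $W^u(x_h)$.

Put $B=\exp\int_{-\infty}^s(\alpha-qD)\,ds'$. For a nonzero solution in this space,
$$\frac{d}{ds}\big(B\,\zeta\cdot\dot\zeta\big)=B\big(|\dot\zeta|^2+\alpha\,\zeta\cdot\mathcal C\zeta+|[y,\zeta]|^2\big)>0 .$$
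Since $B\,\zeta\cdot\dot\zeta\to0$ at $-\infty$, the norm $|\zeta|$ is strictly increasing. A vector tangent to $W^s(M_\rho)$ tends to a gauge mode, so it has $\zeta\to0$ at $+\infty$. Our $d$-dimensional space is thus complementary to the tangent space of $W^s(M_\rho)$. ∎

**Lemma 3.** *$W^u(M_\rho)$ and $W^s(M_\sigma)$ are transverse along $c_2$.*

*Proof.* Suppose not. Then the adjoint linearized equation has a nonzero solution that annihilates both tangent spaces. This solution decays at $+\infty$. By the eigenvalue bound in section 4.1, it is $O(e^{(1-\delta)s})$ at $-\infty$ for every $\delta>0$.

The adjoint system is triangular in the order opposite to (13). The three scalar blocks in (13) have negative limits, so their homogeneous adjoint solutions grow at $+\infty$. Hence the $u$-component vanishes, and the $Z$-component $\psi$ obeys $\dot\psi=-\mathcal L\psi$. If $\psi=0$, the $\alpha$- and $q$-components vanish for the same reason. It remains to show that $\psi=0$, which we do by a Weitzenböck argument of the kind used for instantons.

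The gauge modes $[\omega,Z]$ with $\omega\in\mathfrak h_0$ are bounded solutions, so $\psi$ is orthogonal to them. Since $\sum_i[Z_i,\psi_i]$ lies in $\mathfrak h_0$, it must vanish.

Let $\mathbf i_1,\mathbf i_2,\mathbf i_3$ be the quaternion units. On $\mathfrak h\otimes\mathbb H$ define
$$\mathcal Z=\sum_j\mathbf i_j\,\mathrm{ad}\,Z_j,\qquad \chi=e^{-s}\sum_j\mathbf i_j\psi_j .$$
The adjoint equation and the orthogonality condition combine into $\dot\chi=-\mathcal Z\chi$. Equation (12) gives $\dot{\mathcal Z}=\mathcal Z^2+\sum_j(\mathrm{ad}\,Z_j)^2-\mathcal Z$. Therefore $\ddot\chi+\dot\chi=-\sum_j(\mathrm{ad}\,Z_j)^2\chi$, and
$$\frac{d}{ds}\big(e^s\chi\cdot\dot\chi\big)=e^s\Big(|\dot\chi|^2+\sum_j|[Z_j,\chi]|^2\Big).$$
The quantity $e^s\chi\cdot\dot\chi$ is $O(e^{-s}|\psi|^2)$, so it vanishes at both ends. Integrating gives $\dot\chi=0$. Since $\chi\to0$ at $+\infty$, we conclude that $\psi=0$. ∎

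### 4.5 Gluing

We use the inclination lemma [18, Chapter 2, §7]. Near a hyperbolic equilibrium, take a disc of the unstable dimension that crosses the stable manifold transversally. Then its forward images contain discs arbitrarily $C^1$-close to the local unstable manifold.

To apply the lemma we first remove the gauge directions. Choose a small slice $\mathcal S$ through $x_\rho$, complementary to $M_\rho$. The map $(\omega,x)\mapsto e^{\mathrm{ad}\,\omega}x$ on $\mathfrak p\times\mathcal S$ is a local diffeomorphism, and it defines a projection $\pi$ onto $\mathcal S$.

By $H_0$-invariance, (11) projects to a vector field on $\mathcal S$. Its orbits agree with those of (11) up to an $s$-dependent element of $H_0$. It has a hyperbolic zero at $x_\rho$, whose local stable and unstable manifolds are the slices of those of $M_\rho$.

Take the disc $\Delta$ of Lemma 2 at a point of $c_1$ near $x_\rho$, small enough that $q>0$ on it. Then $\pi(\Delta)$ crosses the stable manifold of $x_\rho$ transversally. By Lemma 3 and $H_0$-invariance, $W^s(M_\sigma)\cap\mathcal S$ crosses the local unstable manifold transversally.

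The inclination lemma now shows that a forward image of $\pi(\Delta)$ meets $W^s(M_\sigma)$. This set is invariant under both $H_0$ and the flow, so $\Delta$ itself meets it.

The orbit through such a point starts at $x_h$ and ends on $M_\sigma$. It has $q>0$, since the sign of $q$ is preserved, and it satisfies $E=\alpha D>0$. The functions $\Sigma$, $D$ and $E$ have positive limits at both ends, so $r$ ranges over $\mathbb R$ and all fields are smooth.

At $+\infty$, $q$ decays exponentially. Hence $f',g'\to1/L_{AdS_5}$ and $f-g$ tends to a constant. The solution is a black string from the vacuum $\sigma$ to the horizon $(\rho,y_0)$, which proves Theorem 2. ∎

For $\sigma=0$, condition (9) always holds, so this vacuum flows to every horizon. In this case $\mathcal L=-1$ and $x_\sigma$ is a sink. An open subset of $\Delta$ then consists of black strings. They form a $d$-parameter family, before dividing by residual gauge symmetry.

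## 5. Examples

### 5.1 $U(1)\times SU(2)\times SU(2)$ gauge group

For the model of [4], $\mathfrak h=su(2)\oplus\mathbb R^2$. The generators $\tau_i$ of the flavor $su(2)$ have $|\tau_i|^2=g_2^2/g_3^2$. There are exactly two families of horizons.

- **$\rho=0$.** Here $y_0$ ranges over a five-dimensional hyperbolic space. This family contains the $U(1)^3$ solutions of [4] and the point I of that paper. In particular, point I requires the flavor flux $a_8$ to vanish, so it cannot satisfy $g_2a_5=g_3a_8$.
- **$\rho_i=\tau_i$.** This family exists exactly when $|g_2|<|g_3|$, and $y_0$ ranges over a hyperbolic plane. Points II and III of [4] both have $y_0=0$ and are gauge equivalent. The central charge is smaller than that of the first family by the factor $1-g_2^2/g_3^2$.

By Theorem 2, the first vacuum flows to both families and the second vacuum flows only to the second. This proves the existence of the flows to II and III found numerically in [4], for all admissible couplings, and extends them to all $y_0$.

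### 5.2 Non-compact gauge groups

For $U(1)\times SO(3,1)$ with $n=5$ we have $\mathfrak h=\mathbb R^2$. For $U(1)\times SL(3,\mathbb R)$ with $n=5$ we have $\mathfrak h=0$. In both cases only $\rho=0$ occurs, so no flavor flux is allowed. Every horizon is reached by the exact solution (14).

### 5.3 $U(1)\times SU(2)\times SU(n_F)$ gauge group

Homomorphisms into $su(n_F)$ correspond to partitions $\lambda$ of $n_F$. They satisfy
$$|\rho_3|^2=\frac{\varepsilon}{6}\sum_i\lambda_i(\lambda_i^2-1),$$
where $\varepsilon$ is the value for $\lambda=[2,1,\dots,1]$ and is fixed by the gauge couplings. Each partition with $|\rho_3|<1$ gives a vacuum and a family of horizons.

Condition (9) holds exactly when $\mathbb C^{n_F}$ splits into irreducible representations of $\sigma$ on each of which $\rho_3-\sigma_3$ is a scalar. This gives a combinatorial rule. *The vacuum $\mu$ flows to the horizons $\lambda$ if and only if the multiset of weights*
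$$\bigcup_i\Big\{-\tfrac{\lambda_i-1}{2},\,-\tfrac{\lambda_i-3}{2},\,\dots,\,\tfrac{\lambda_i-1}{2}\Big\}$$
*can be divided into progressions of unit step with lengths $\mu_1,\mu_2,\dots$*

For $SU(3)$ with $\varepsilon<\frac14$, the splitting $\{1,0\}\cup\{-1\}$ gives a black string from $[2,1]$ to $[3]$. The UV vacuum has only a $U(1)$ flavor symmetry. This horizon therefore does not arise from an $SO(3)$ flavor subgroup of the UV theory, unlike points II and III of [4].

For $SU(5)$ with $\varepsilon<\frac1{10}$, the weights of $[4,1]$ are $\{\pm\frac32,\pm\frac12,0\}$. The weight $0$ belongs to no progression of length two or more. Hence no black string joins $[3,2]$ to $[4,1]$, although $[3,2]$ lies in the closure of the orbit $[4,1]$. So (9) is strictly stronger than the closure ordering that governs the flux-free flows of [12, 13].

## 6. Conclusions and discussions

For the $SU(2)_R$ twist, we have classified the half-supersymmetric $AdS_3\times\Sigma_2$ solutions in every half-maximal gauging with an $\mathcal N=4$ $AdS_5$ vacuum. We have also given a necessary and sufficient condition for a black string to join a given vacuum to a given horizon. The strings constructed in section 4 pass close to the intermediate vacuum $\rho$. In the dual theory, this corresponds to a Higgs branch expectation value that is large compared with the curvature scale of $\Sigma_2$.

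The results have three limitations:

- When $\sigma$ is not conjugate to $\rho$, the strings are proved to exist but are not given in closed form. Their full moduli space is not determined.
- The analysis is five-dimensional, and we make no claim about uplifts for general $\mathfrak h$.
- Flux in $A^0$ is excluded, so the $(0,2)$ strings of [5, 6] are not covered. Extending the gluing argument to them is a natural next step.
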